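\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proviso}[thm]{Proviso}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LA}{\mathcal{L}_{\mathcal{A},\exp}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gps}{\mathbb{R}\llbracket X^{*}\rrbracket}
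\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Transasymptotic expansions via independent monomials]{Transasymptotic expansions of o-minimal germs via independent monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a truncation closed generalized quasianalytic class containing the restricted exponential. We give a short proof of the theorem of Rolin, Servi and Speissegger that the Hardy field of $\R_{\A,\exp}$ embeds into the transseries as a truncation closed ordered differential subfield. Their monomialization algorithm is replaced by a lemma of linear algebra, their splitting induction by a single formula, and their doubly indexed tower of fields by one recursion. The hypothesis that $\A$ be natural or equal to $\mathrm{an}^{*}$ is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A generalized quasianalytic class $\A$ generates a polynomially bounded o-minimal structure $\R_{\A}$ \cite{RS15}. When $\A$ contains $\exp\restriction[0,1]$, adding the full exponential preserves o-minimality \cite{DS00}, so the unary germs at $+\infty$ definable in $\R_{\A,\exp}$ form a Hardy field $\cH$. Rolin, Servi and Speissegger \cite{RSS24} showed that these germs have transasymptotic expansions, given by a truncation closed differential embedding of $\cH$ into the field $\T$ of transseries. They assume that $\A$ is either the class $\mathrm{an}^{*}$ of convergent generalized power series, or natural and truncation closed. We give a simpler proof of their result, valid for every truncation closed $\A$ (see the Main Theorem in Section \ref{sec:main}).

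For restricted analytic functions the embedding goes back to van den Dries, Macintyre and Marker \cite{DMM97}; see also \cite{KS19} and \cite[Section 5]{Spe26}. Mirabi \cite{Mir26} treats the structure $\R_{\mathcal{Q}}$, without the exponential. Freni \cite{Fre24} obtains truncation closed embeddings of arbitrary models into fields of series. These are not required to respect a derivation, and they depend on a seriality hypothesis which he leaves open for general $\A$.

\medskip

We keep from \cite{RSS24} the idea of evaluating the germs of $\A$ at infinitesimal monomials, and the final induction on terms. The difficulty is that a series $\widehat a(g_{1},\dots,g_{\ell})$ may involve infinitely many cancellations, so it is not obvious that it determines a germ. We make three changes.

\begin{enumerate}
\item Any finite set of infinitesimal monomials can be written, with nonnegative exponents, in terms of \emph{independent} ones (Lemma \ref{lem:basis}). After this nothing cancels, and quasianalyticity applies directly. The lemma does not mention series. It replaces the induction on dimension and blow-up height in \cite[Section 3.1]{RSS24}.
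\item A truncation of $\widehat a(g_{1},\dots,g_{\ell})$ is obtained by deleting finitely many orthants from the support of $\widehat a$ (Lemma \ref{lem:split}). This replaces the induction in \cite[Section 3.2]{RSS24}, which is where naturality was used.
\item We construct the inverse map, from transseries to germs, and we include all iterated logarithms from the start. One recursion then suffices. The direct sum decompositions and growth comparisons of \cite[Section 4.3]{RSS24} disappear, and the derivation is checked only once.
\end{enumerate}

These tools have a history. Lemma \ref{lem:basis} is an easy vector space version of a property of ordered abelian groups known from Zariski's use of Perron transformations \cite{Zar40} and from Elliott \cite{Ell79}. Our use of it resembles van der Hoeven's Cartesian representations of grid-based series \cite{Hoe06}, and maps from transseries to germs are the subject of \cite{Hoe09}. The finiteness argument in Lemma \ref{lem:split} also underlies Freni's truncation theorems \cite[Section 2.1]{Fre24}. Starting from all logarithms is the method used for exponential-logarithmic series in \cite{Kuh00}.

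No result of \cite{RSS24} is used. Besides basic properties of $\A$ and $\T$, we quote only the o-minimality and elimination theorems of \cite{RS15,DS00} (Fact \ref{fact:terms}). They say nothing about transseries, and the original proof relies on them too.

\medskip

Section \ref{sec:series} fixes the terminology. In Section \ref{sec:gqc} we sum series over a given group of monomials. In Section \ref{sec:main} we choose the group and deduce the Main Theorem. Section \ref{sec:appl} recovers the applications to the Gamma and Zeta functions.

\section{Series and transasymptotic expansions}\label{sec:series}

\begin{notation*}
The real variables $x=(x_{1},\dots,x_{\ell})$ are small and $y$ is large. Their formal counterparts are $X$ and $Y$. Tuples of exponents are compared coordinatewise, and $x^{\alpha}=x_{1}^{\alpha_{1}}\cdots x_{\ell}^{\alpha_{\ell}}$. For germs at $+\infty$, the relation $f_{1}\sim f_{2}$ means $f_{1}/f_{2}\to1$.
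\end{notation*}

\subsection{Generalized power series}

The algebra $\gps$ consists of the real series $F=\sum c_{\alpha}X^{\alpha}$ whose support lies in a product of well-ordered subsets of $[0,+\infty)$. We write $F(0)=c_{0}$ and $\partial_{i}F=\sum\alpha_{i}c_{\alpha}X^{\alpha}$. Dickson's lemma holds in the following form \cite[Lemma 4.2]{DS98}: every subset of $\Supp(F)$ has finitely many minimal elements, and each of its elements lies above one of them.

\subsection{Transseries}

Let $\T\subseteq\R((G))$ be the ordered field of transseries in $Y$, where $G$ is the group of transmonomials. We use the following standard properties; see \cite{DMM01} or \cite[Appendix A]{ADH17}.
\begin{itemize}
\item The map $\exp:\T\to\T^{>0}$ is an ordered group isomorphism, with inverse $\log$. It extends the real exponential and is given by its Taylor series on infinitesimals. Real powers are defined by $\sigma^{r}=\exp(r\log\sigma)$.
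\item $G=\{\exp\sigma:\ \sigma\in\T,\ \Supp(\sigma)>1\}$, and the iterated logarithms $\log_{k}Y$ ($k\geq0$) belong to $G^{>1}$.
\item $\T$ is a directed union of Hahn fields whose monomial groups are stable under real powers. Its derivation is $\R$-linear, commutes with infinite sums in these fields, and satisfies $Y'=1$ and $(\exp\sigma)'=\sigma'\exp\sigma$.
\end{itemize}
By Neumann's lemma \cite{Neu49}, a series $F\in\gps$ has a value $F(\eps)=\sum c_{\alpha}\eps^{\alpha}\in\T$ at every tuple $\eps$ of positive infinitesimals of $\T$. Evaluation is an algebra morphism compatible with substitution of series. Termwise differentiation gives
\begin{equation}\label{eq:chain}
F(\eps)'=\sum_{i}(\partial_{i}F)(\eps)\,\eps_{i}'/\eps_{i}.
\end{equation}

The \emph{truncation} of $\sigma=\sum_{h}c_{h}h$ at $g\in G$ is $\sigma_{>g}=\sum_{h>g}c_{h}h$. A subset of $\T$ is \emph{truncation closed} if it contains all truncations of its elements.

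\begin{defn}[Transasymptotic expansion, after \cite{RSS24}]\label{def:exp}
Let $\phi$ be an ordered field embedding of a field of germs at $+\infty$ into $\T$. It is \emph{truncation closed} if its image is. It \emph{provides transasymptotic expansions} if, in addition, the group $\phi^{-1}(G)$ is totally ordered by the relation $f_{1}=o(f_{2})$, and
\[
f-\phi^{-1}\bigl(\phi(f)_{>g}\bigr)\sim c\,\phi^{-1}(g)
\]
for every germ $f$ in the field and every nonzero term $cg$ of $\phi(f)$.
\end{defn}

\section{Generalized quasianalytic classes}\label{sec:gqc}

A \emph{generalized quasianalytic class} (GQC) is a family $\A$ of algebras $\A_{m,n,\mathbf{r}}$ satisfying \cite[Proviso 1.20]{RS15}. The functions in $\A_{m,n,\mathbf{r}}$ are continuous on the box $\prod_{i\leq m}[0,r_{i})\times\prod_{m<i\leq m+n}(-r_{i},r_{i})$ and $C^{1}$ in its interior. Their germs at $0$ form the algebra $\A_{m,n}$. We put $\A_{\ell}=\A_{\ell,0}$ and $\A_{0}=\R$. Each $a\in\A_{\ell}$ has an expansion $\widehat a\in\gps$. Let $\K$ be the field generated by the exponents of all these expansions. If the exponents are all integers, then $\A$ is called \emph{classical} and we set $\bA=\N$. Otherwise we set $\bA=\K_{\geq0}$.

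We need the following properties of a GQC \cite[1.8--1.20]{RS15}.
\begin{itemize}
\item[(A1)] The map $a\mapsto\widehat a$ is an injective $\R$-algebra morphism, and $\Supp(\widehat a)\subseteq\bA^{\ell}$. For $\alpha\in\bA^{\ell}$, the germ $x^{\alpha}$ is in $\A_{\ell}$ and has expansion $X^{\alpha}$.
\item[(A2)] If $\alpha\in\bA^{\ell}$ and $X^{\alpha}$ divides $\widehat a$ in $\gps$, then $x^{\alpha}$ divides $a$ in $\A_{\ell}$. If $a(0)\neq0$, then $a$ is a unit of $\A_{\ell}$.
\item[(A3)] Let $a\in\A_{\ell}$ and $b_{i}=x^{\beta_{i}}u_{i}$ for $1\leq i\leq\ell$, where $\beta_{i}\in\bA^{k}\setminus\{0\}$, $u_{i}\in\A_{k}$ and $u_{i}(0)>0$. Then $a\circ b\in\A_{k}$, with expansion $\widehat a\circ\widehat b$.
\item[(A4)] The germ $\partial_{i}a=x_{i}\,\partial a/\partial x_{i}$ is in $\A_{\ell}$ and has expansion $\partial_{i}\widehat a$.
\item[(A5)] Let $f\in\A_{m,n,\mathbf{r}}$, $p\in\R^{m+n}$ and $s\in\{-1,0,1\}^{m+n}$. Suppose that $p+sx:=(p_{i}+s_{i}x_{i})_{i}$ is in the domain of $f$ whenever the $x_{i}$ are small and positive. Then the germ $f_{p,s}(x)=f(p+sx)$, extended by continuity, is in $\A_{m+n}$.
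\end{itemize}
Property (A3) is \cite[Lemma 1.19]{RS15}, with the expansion recorded. Indeed, ramifications and blow-up charts turn the $i$th argument of $a$ into $x^{\beta_{i}}(u_{i}(0)+w_{i})$, with $w_{i}$ a two-sided variable, and one then substitutes $u_{i}-u_{i}(0)$ for $w_{i}$. Each step commutes with expansion by \cite[1.15]{RS15}. Property (A5) holds because $f$ extends to a larger box, on which it is $\A$-analytic.

\begin{rem}\label{rem:const}
We have $a(0)=\widehat a(0)$. Otherwise $a-\widehat a(0)$ would be a unit by (A2), although its expansion has constant term zero.
\end{rem}

The class $\A$ is \emph{truncation closed} if, whenever $\sum c_{\alpha}X^{\alpha}$ belongs to $\widehat{\A_{\ell}}$, so does $\sum_{\alpha_{i}<r}c_{\alpha}X^{\alpha}$, for all $i\leq\ell$ and $r\geq0$. Subseries of convergent series converge, so $\mathrm{an}^{*}$ is truncation closed. This condition therefore covers both cases of \cite{RSS24}.

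\begin{defn}
Let $M$ be a subgroup of $G$ stable under real powers. A \emph{realization} of $M$ is a group morphism $g\mapsto\widetilde g$ from $M$ to the positive germs at $+\infty$ which respects real powers and satisfies $\widetilde g\to0$ for all $g<1$.
\end{defn}

\begin{proviso}
Until the end of this section, $\A$ is a truncation closed GQC and $M$ is a group equipped with a realization.
\end{proviso}

\subsection{Independence}

A tuple $\bh\in(M^{<1})^{k}$ is a \emph{basis} if the monomials $\bh^{\beta}$, for $\beta\in\K^{k}$, are pairwise distinct. We write $\bh^{\bA}=\{\bh^{\beta}:\beta\in\bA^{k}\}$.

\begin{lem}[Independence]\label{lem:basis}
Every finite set $E\subseteq M^{\leq1}$ is contained in $\bh^{\bA}$ for some basis $\bh$.
\end{lem}

\begin{proof}
Consider the tuples $\bh\in(M^{<1})^{k}$ whose cone $\{\bh^{\beta}:\beta\in\K_{\geq0}^{k}\}$ contains $E$, with $k$ as small as possible. They exist, since the cone of $E\setminus\{1\}$ contains $E$. Suppose that one of them satisfies a nontrivial multiplicative relation over $\K$. Choose the tuple and the relation so that the number $q$ of entries involved is least. After renumbering the entries and replacing them by positive $\K$-powers, the relation reads
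\[
h_{1}\cdots h_{p}=h_{p+1}\cdots h_{q}.
\]
Neither side is empty, because all $h_{i}<1$. By minimality of $k$ we have $h_{1}\neq h_{q}$, and by symmetry we may assume $h_{q}<h_{1}$. Replace $h_{q}$ by $h_{q}/h_{1}<1$. The new cone contains the old one, and the relation
\[
h_{2}\cdots h_{p}=h_{p+1}\cdots h_{q-1}\,(h_{q}/h_{1})
\]
involves only $q-1$ entries, a contradiction. Hence these tuples are bases. If $\bA=\N$, then $\K=\mathbb{Q}$, and we clear denominators by replacing the $h_{i}$ with suitable roots.
\end{proof}

\subsection{Splitting}

\begin{lem}[Splitting]\label{lem:split}
Let $a\in\A_{\ell}$ and let $U\subseteq[0,+\infty)^{\ell}$ be upward closed. Deleting from $\widehat a$ the terms with exponent in $U$ yields an element of $\widehat{\A_{\ell}}$.
\end{lem}

\begin{proof}
Let $P_{\alpha}$ be the operator which keeps the terms with exponent $\geq\alpha$. It is a composite of $\ell$ operators, each of which subtracts a truncation in one variable, so it preserves $\widehat{\A_{\ell}}$. If $\alpha^{1},\dots,\alpha^{d}$ are the minimal elements of $U\cap\Supp(\widehat a)$, then the series in question is $(1-P_{\alpha^{1}})\cdots(1-P_{\alpha^{d}})\,\widehat a$.
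\end{proof}

\subsection{Summation}

Define
\[
\F(M)=\bigl\{g_{0}\,\widehat a(\bg):\ g_{0}\in M,\ \ell\in\N,\ a\in\A_{\ell},\ \bg\in(M^{<1})^{\ell}\bigr\}\subseteq\T.
\]
This set contains $\R$ and $M$, and its elements have support in $M$.

\begin{thm}[Summation]\label{thm:sum}
The set $\F(M)$ is a truncation closed subfield of $\T$, and
\[
S\bigl(g_{0}\,\widehat a(\bg)\bigr)=\widetilde{g_{0}}\,a(\widetilde{\bg})
\]
defines an $\R$-algebra morphism from $\F(M)$ to the germs at $+\infty$. Moreover:
\begin{enumerate}
\item If $\sigma\in\F(M)$ has leading term $cg$, then $S(\sigma)\sim c\,\widetilde g$. In particular, $S$ is injective and preserves the order.
\item If $a\in\A_{\ell}$ and $\eps$ is an $\ell$-tuple of positive infinitesimals of $\F(M)$, then $\widehat a(\eps)\in\F(M)$ and $S(\widehat a(\eps))=a(S(\eps))$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $g_{0}=h_{0}\bh^{\beta_{0}}$ and $g_{i}=\bh^{\beta_{i}}$ for $1\leq i\leq\ell$, where $h_{0}\in M$, $\bh$ is a basis and all $\beta_{i}\in\bA^{k}$. By (A3), the germ $b=x^{\beta_{0}}a(x^{\beta_{1}},\dots,x^{\beta_{\ell}})$ is in $\A_{k}$, and
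\begin{equation}\label{eq:change}
g_{0}\,\widehat a(\bg)=h_{0}\,\widehat b(\bh),\qquad\widetilde{g_{0}}\,a(\widetilde{\bg})=\widetilde{h_{0}}\,b(\widetilde{\bh}).
\end{equation}
By Lemma \ref{lem:basis}, any finitely many expressions $g_{0}\widehat a(\bg)$ can be rewritten in this way with the same $h_{0}$ and $\bh$: take for $h_{0}$ the largest of the factors $g_{0}$. Since $\bh$ is a basis, the transseries $h_{0}\widehat b(\bh)$ determines $\widehat b$, and hence $b$ by (A1). So $S$ is well defined. The same rewriting shows that $\F(M)$ is an $\R$-algebra and that $S$ is a morphism.

To truncate $g_{0}\widehat a(\bg)$ at $g\in G$, apply Lemma \ref{lem:split} to $U=\{\alpha:g_{0}\bg^{\alpha}\leq g\}$. Thus $\F(M)$ is truncation closed.

Now let $\sigma=g_{0}\widehat a(\bg)\neq0$ have leading term $cg$. We may assume that $\bg$ is a basis, so that $\Supp(\sigma)=\{g_{0}\bg^{\alpha}:\alpha\in\Supp(\widehat a)\}$. Choose a basis $\bh$ such that $\bh^{\bA}$ contains $g_{1},\dots,g_{\ell}$ and the finitely many monomials $g_{0}\bg^{\alpha}/g\leq1$ with $\alpha$ minimal in $\Supp(\widehat a)$. Then $\Supp(\sigma)\subseteq g\,\bh^{\bA}$. By \eqref{eq:change} we can write $\sigma=g_{0}\widehat b(\bh)$, and then $g=g_{0}\bh^{\beta}$ for some $\beta\in\Supp(\widehat b)$. As $\bh$ is a basis, the inclusion says that $X^{\beta}$ divides $\widehat b$. By (A2) and Remark \ref{rem:const}, there is $u\in\A_{k}$ with
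\begin{equation}\label{eq:unit}
\sigma=g\,\widehat u(\bh),\qquad u(0)=c.
\end{equation}
Since $u$ is a unit, $1/\sigma\in\F(M)$. Also $S(\sigma)=\widetilde g\,u(\widetilde{\bh})\sim c\,\widetilde g$, which is (1).

For (2), put each $\eps_{i}$ in the form \eqref{eq:unit}, where now $g<1$ and $c>0$. Apply Lemma \ref{lem:basis} to these leading monomials together with the entries of the $\ell$ bases. In the resulting basis $\bh$ we have $\eps_{i}=\widehat{b_{i}}(\bh)$, with $b_{i}$ as in (A3). Hence $\widehat a(\eps)=\widehat{a\circ b}(\bh)$ lies in $\F(M)$, and its image under $S$ is $a(b(\widetilde{\bh}))=a(S(\eps))$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\subsection{The language and the statement}

Let $\A$ be a GQC containing $\exp\restriction[0,1]$. Recentering at an interior point gives $\exp\in\A_{0,1}$, and closure under implicit functions gives $\log(1+x)\in\A_{0,1}$. On $\A_{0,1}$ the expansion is the Taylor series \cite[1.17]{RS15}. Therefore:
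\begin{itemize}
\item[(A6)] The germs $\exp(\pm x)$ and $\log(1\pm x)$ are in $\A_{1}$, and their expansions are their Taylor series.
\end{itemize}

The structure $\R_{\A}$ is the real ordered field with a function symbol for each $f\in\A_{m,n,\mathbf{1}}$, extended by zero outside its box. Every germ in $\A_{\ell}$ has a definable representative, and every real number is the value of a closed term. Adding $\exp$ and $\log$, the latter being zero at nonpositive arguments, gives the language $\LA$ and the structure $\R_{\A,\exp}$. The set $\cH=\cH(\R_{\A,\exp})$ of definable unary germs at $+\infty$ is an $\LA$-structure under composition.

\begin{fact}\label{fact:terms}
\ 
\begin{enumerate}
\item \cite[Theorem A and Corollary 4.3]{RS15} The structure $\R_{\A}$ is o-minimal and polynomially bounded. Its definable functions are piecewise given by terms in its language augmented by reciprocals and $n$th roots.
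\item \cite[Theorem B]{DS00} Let $\mathfrak{R}$ be a polynomially bounded o-minimal expansion of the real field which defines $\exp\restriction[0,1]$. Then $(\mathfrak{R},\exp)$ is o-minimal, and its definable functions are piecewise compositions of $\exp$, $\log$ and functions definable in $\mathfrak{R}$.
\end{enumerate}
\end{fact}

Here there are finitely many pieces, and (2) is stated in the form obtained from quantifier elimination by the usual compactness argument \cite[Corollary 2.15]{DMM94}. A definable germ has constant sign, so its reciprocal and its roots can be expressed by $\exp$ and $\log$. It follows that
\begin{equation}\label{eq:terms}
\cH=\{t(y):\ t\text{ is an }\LA\text{-term in one variable}\}.
\end{equation}

We interpret $f\in\A_{m,n,\mathbf{1}}$ in $\T$ by expanding at the standard part. If a tuple $\sigma$ violates the inequalities defining the box of $f$, then $f(\sigma)=0$. Otherwise write $\sigma=p+s\eps$, with $p,s$ as in (A5) and with positive infinitesimals $\eps_{i}$, taking $\eps_{i}=Y^{-1}$ when $s_{i}=0$. We set
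\begin{equation}\label{eq:interp}
f(\sigma)=\widehat{f_{p,s}}(\eps).
\end{equation}

\begin{rem}
At infinitesimal tuples in the box, \eqref{eq:interp} gives $\widehat f(\sigma)$, as in \cite[Section 4.2]{RSS24}. The wording there assigns the value zero to all non-infinitesimal tuples. This cannot be meant literally, since a field embedding fixes the value $1/2$ of the restricted coordinate function at $1/2$. Formula \eqref{eq:interp} is the usual interpretation, also used in \cite{Fre24}.
\end{rem}

\begin{mainthm}
Let $\A$ be a truncation closed GQC containing $\exp\restriction[0,1]$. Then the rule $t(y)\mapsto t(Y)$, for $\LA$-terms $t$, defines an embedding of $\LA$-structures
\[
\phi:\cH(\R_{\A,\exp})\longrightarrow\T.
\]
It is a truncation closed embedding of ordered differential fields, and it provides transasymptotic expansions.
\end{mainthm}

\subsection{\texorpdfstring{$\A$}{A}-transseries}

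Let $M_{0}$ be the group of finite products $\prod_{k\geq0}(\log_{k}Y)^{r_{k}}$ with real exponents. Sending such a product to the germ $\prod(\log_{k}y)^{r_{k}}$ is a realization: the product is $<1$ exactly when its first nonzero exponent is negative, and then the germ tends to $0$.

Given $M_{n}$ with a realization, let $S_{n}$ be the map of Theorem \ref{thm:sum}, and put
\[
M_{n+1}=\{g\in G:\ \log g\in\F(M_{n})\},\qquad\widetilde g=\exp\bigl(S_{n}(\log g)\bigr).
\]
Since $S_{n}$ is $\R$-linear, this is a group morphism which respects real powers. If $g<1$, then $\log g$ is less than every real number. The same then holds for $S_{n}(\log g)$, so $\widetilde g\to0$. We thus have a realization of $M_{n+1}$.

The group $M_{1}$ and its realization extend those at level $0$, because
\[
\log\prod(\log_{k}Y)^{r_{k}}=\sum r_{k}\log_{k+1}Y.
\]
If level $n+1$ extends level $n$, then $S_{n+1}$ extends $S_{n}$, so level $n+2$ extends level $n+1$. Hence $M=\bigcup_{n}M_{n}$ has a realization. Theorem \ref{thm:sum} now gives a truncation closed field and an ordered field embedding
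\[
\T_{\A}:=\F(M)=\bigcup_{n}\F(M_{n}),\qquad S=\bigcup_{n}S_{n}:\T_{\A}\longrightarrow\cH,
\]
the values of $S_{n}$ being definable by induction on $n$. By construction, for $g\in G$,
\begin{equation}\label{eq:fixed}
g\in M\iff\log g\in\T_{\A},\qquad\text{and in this case }S(g)=\exp S(\log g).
\end{equation}

\subsection{Proof of the Main Theorem}

We first show that $\T_{\A}$ is closed under the symbols of $\LA$ and that $S$ commutes with them.

\emph{Functions of $\A$.} Let $f\in\A_{m,n,\mathbf{1}}$ and let $\sigma$ be a tuple in $\T_{\A}$. Since $S$ preserves the order and fixes $\R$, the tuple $\sigma$ is in the box of $f$ if and only if $S(\sigma)$ is. Outside the box both values are zero. Inside it, \eqref{eq:interp} and Theorem \ref{thm:sum}(2) give $f(\sigma)\in\T_{\A}$ and $S(f(\sigma))=f_{p,s}(S(\eps))=f(S(\sigma))$.

\emph{Exponential.} Write $\sigma\in\T_{\A}$ as $\sigma_{>1}+c+\eps$, with $c\in\R$ and $\eps$ infinitesimal. All three summands lie in $\T_{\A}$, which is truncation closed. For each of them, the exponential lies in $\T_{\A}$ and commutes with $S$. This is \eqref{eq:fixed} for $\sigma_{>1}$, it is trivial for $c$, and for $\eps\neq0$ it is Theorem \ref{thm:sum}(2) applied to $|\eps|$ and (A6). Multiplying, we obtain $\exp\sigma\in\T_{\A}$ and $S(\exp\sigma)=\exp S(\sigma)$.

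\emph{Logarithm.} A positive $\sigma\in\T_{\A}$ equals $cg(1+\eps)$, with $c>0$, $g\in M$ and $\eps\in\T_{\A}$ infinitesimal. Then $\log\sigma=\log c+\log g+\log(1+\eps)$ lies in $\T_{\A}$, by \eqref{eq:fixed}, (A6) and Theorem \ref{thm:sum}(2). Since $S$ commutes with $\exp$, it commutes with $\log$.

Consequently $t(Y)\in\T_{\A}$ and $S(t(Y))=t(y)$ for every term $t$. By \eqref{eq:terms}, $S$ is onto $\cH$. Its inverse $\phi$ is an $\LA$-embedding which sends $t(y)$ to $t(Y)$ and has the truncation closed image $\T_{\A}$.

\emph{Derivation.} The elements $\sigma\in\T_{\A}$ such that $\sigma'\in\T_{\A}$ and $S(\sigma')=S(\sigma)'$ form a subfield $D$ containing $\R$ and $Y$. The rules for differentiating $\exp$ and $\log$ are the same for germs and transseries, so $D$ is closed under both. If $a\in\A_{\ell}$ and $\eps$ is a tuple of positive infinitesimals of $D$, then \eqref{eq:chain}, (A4) and Theorem \ref{thm:sum}(2) give $\widehat a(\eps)'\in\T_{\A}$ and
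\[
S\bigl(\widehat a(\eps)'\bigr)=\sum_{i}(\partial_{i}a)(S(\eps))\,\frac{S(\eps_{i})'}{S(\eps_{i})}=\bigl(a(S(\eps))\bigr)'=S\bigl(\widehat a(\eps)\bigr)'.
\]
By \eqref{eq:interp}, $D$ therefore contains every $t(Y)$. Hence $D=\T_{\A}$.

\emph{Expansions.} The group $\phi^{-1}(G)=S(M)$ is ordered as in Definition \ref{def:exp}, because $S$ restricts to a realization of $M$. If $cg$ is a nonzero term of $\sigma=\phi(f)$, then it is the leading term of $\sigma-\sigma_{>g}$. So $f-S(\sigma_{>g})\sim c\,S(g)$ by Theorem \ref{thm:sum}(1). This completes the proof.\qed

\section{Applications to non-definability}\label{sec:appl}

The proof shows that every $\phi(f)$ has the form $h_{0}\widehat b(\bh)$ with $\bh$ a basis. Its coefficients are thus those of a single series $\widehat b\in\widehat{\A_{k}}$. Two results of \cite[Section 5]{RSS24} follow quickly.

\begin{cor}
\ 
\begin{enumerate}
\item The structure $\R_{\mathrm{an}^{*},\exp}$ does not define $\Gamma\restriction(0,+\infty)$.
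\item If $\A$ is classical and as in the Main Theorem, then $\R_{\A,\exp}$ does not define $\zeta\restriction(1,+\infty)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Otherwise $f=\log\Gamma(y)-(y-\frac12)\log y+y-\frac12\log(2\pi)$ is in $\cH$. Its asymptotic expansion is Stirling's series $\sum_{j\geq1}c_{j}y^{1-2j}$, in which $c_{j}\neq0$ and $|c_{j}|^{1/j}\to\infty$. As $\phi$ preserves the order, $c_{j}$ is the coefficient of $Y^{1-2j}$ in $\phi(f)=h_{0}\widehat b(\bh)$. So $Y^{1-2j}=h_{0}\bh^{\beta_{j}}$, where $c_{j}X^{\beta_{j}}$ is a term of $\widehat b$. Since $\bh$ is a basis, the $\beta_{j}$ form an arithmetic progression. The convergence of $\widehat b$ then bounds $|c_{j}|^{1/j}$, a contradiction.

(2) Otherwise, since $\zeta(y)=\sum_{n\geq1}e^{-y\log n}$ and $\phi$ preserves $\exp$ and the order, the support of $\phi(\zeta)$ contains every $e^{-Y\log n}$. These monomials generate a group of infinite rank, whereas $h_{0}\bh^{\N}$ lies in a finitely generated group.
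\end{proof}

\end{document}
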